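\documentclass[12pt,abstracton]{scrartcl}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lo}{\mathscr{L}}
\newcommand{\GD}{\mathscr{G}^{DLR}}
\newcommand{\GE}{\mathscr{G}^{*}}
\newcommand{\Co}{\mathscr{C}}
\newcommand{\Mp}{\mathscr{M}_{+}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The Action of the Ruelle Operator on DLR-Gibbs Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}
\maketitle

\begin{abstract}
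We study the action of the dual Ruelle operator on the DLR-Gibbs measures of a continuous potential over a compact metric alphabet. A theorem of Cioletti, Lopes and Stadlbauer asserts that this action is scalar, that is, that every DLR-Gibbs measure is an eigenprobability. This is false in general, and we determine all the actions that occur. On any alphabet with at least two points, an automorphism of the cone over a metrizable Choquet simplex is realized by a continuous potential if and only if it has a uniform exponential growth rate. In particular, every affine homeomorphism of such a simplex is realized, up to a scalar, by a dense set of potentials. For normalized potentials the answer is different: exactly the affine homeomorphisms of zero topological entropy occur.

We also characterize the potentials for which the action is scalar, show that they include the Dyson potentials at all temperatures, and find the optimal modulus of continuity that guarantees this property.
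\end{abstract}

\section{Introduction}

Ruelle introduced his transfer operator in \cite{Ruelle} to prove the absence of phase transitions in one-dimensional lattice gases, and it has since become a standard source of Gibbs measures in Thermodynamic Formalism. To cover continuous spins, the theory was extended in \cite{BCLMS,LMMS} to the shift on $\Omega=M^{\mathbb N}$, where $M$ is a compact metric space with an \textit{a priori} measure $p$. The operator of a continuous potential $f$ is then
\[
\Lo_f\varphi(x)=\int_M e^{f(ax)}\varphi(ax)\,dp(a),\qquad ax=(a,x_1,x_2,\ldots).
\]

Two families of measures are attached to $f$. Dynamical Systems suggests the set $\GE(f)$ of eigenprobabilities of the dual operator $\Lo_f^*$. Statistical Mechanics suggests the set $\GD(f)$ of solutions of the Dobrushin-Lanford-Ruelle equations on the half-line. One always has $\GE(f)\subset\GD(f)$, so the two sets agree when the DLR-Gibbs measure is unique. This is the case under Bowen's condition \cite{Walters,CLS} and under Berbee's condition \cite{Berbee}. The main result of Cioletti, Lopes and Stadlbauer \cite[Theorem 4.8]{CLS} states that
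\begin{equation}\label{identity}
\GD(f)=\GE(f)
\end{equation}
for every continuous $f$, and it is quoted in this form in later work on long-range potentials, see \cite{EFMV}. However, Berger, Conache, Johansson and \"Oberg \cite{BCJO} constructed a positive continuous $g$-function with a unique $g$-measure and several $g$-chains. In the present language, this is a counterexample to \eqref{identity}. We locate the gap in the proof of \cite{CLS} in Remark \ref{rem-gap}.

The purpose of this paper is to find what replaces \eqref{identity}. The operator $\Lo_f^*$ is an automorphism of the cone over the simplex $\GD(f)$, and the existence of the pressure forces all its orbits to grow at the same exponential rate, uniformly. Our main result, Theorem \ref{thm-main}, says that \emph{there is no other restriction}. On every alphabet with at least two points, each automorphism with this property, of the cone over any metrizable Choquet simplex, comes from a continuous potential. For example, any homeomorphism of a compact metric space is the action on the extreme DLR-Gibbs measures for a dense set of potentials. The eigenprobabilities then correspond to its invariant measures.

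For normalized potentials, which is the setting of \cite{BCJO}, one new obstruction appears. Theorem \ref{thm-normalized} shows that an affine homeomorphism of a metrizable Choquet simplex comes from a normalized continuous potential if and only if it has \emph{zero topological entropy}. Three letters suffice for the realization.

We also determine when \eqref{identity} is true. For a given potential it is equivalent to a ratio limit theorem (Theorem \ref{thm-criterion}). This yields a sufficient condition that allows phase transitions and covers the Dyson potentials. On every alphabet, \eqref{identity} holds for all potentials whose variations are eventually bounded by a sequence $r_n\downarrow0$ if and only if $\sum_n e^{-r_1-\cdots-r_n}=\infty$ (Theorem \ref{thm-modulus}). For finite alphabets the sufficiency is Berbee's uniqueness theorem. The necessity uses a periodic version of Hofbauer's potentials \cite{Hofbauer}, see also \cite{CL}.

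The proof of Theorem \ref{thm-main} adds a series of small coboundaries to a H\"older potential, and it is arranged as an approximate intertwining in the spirit of Elliott \cite{Elliott}. Potentials with prescribed conformal measures were constructed for invertible systems in \cite{CT,CV}. The construction in Theorem \ref{thm-normalized} passes information down a hierarchy of scales, an idea due to Bramson and Kalikow \cite{BK}. The use of convex geometry to bound the entropy of an affine map goes back to Glasner and Weiss \cite{GW}.

\section{Preliminaries}

Throughout, $M$ is a compact metric space with at least two points, $p$ is a Borel probability on $M$ of full support, and $\sigma$ is the left shift on $\Omega=M^{\mathbb N}$. The cone $\Mp$ of finite positive Borel measures on $\Omega$ carries the weak topology, and $\mu(\varphi)=\int\varphi\,d\mu$. For $f\in C(\Omega)$ put $S_nf=\sum_{i<n}f\circ\sigma^i$ and
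\[
\var_nf=\sup\{|f(x)-f(y)|:x_i=y_i\text{ for }i\le n\},\qquad V_n=\sum_{k=1}^n\var_kf .
\]
Then $V_n=o(n)$, and
\begin{equation}\label{distortion}
|S_nf(ax)-S_nf(ay)|\le V_n\qquad(a\in M^n,\ x,y\in\Omega).
\end{equation}
The Schauder-Tychonoff theorem gives a probability $\nu$ with $\Lo_f^*\nu=\lambda_f\nu$ for some $\lambda_f>0$. Since $\nu(\Lo_f^n1)=\lambda_f^n$, we get from \eqref{distortion} that
\begin{equation}\label{pressure}
|\log\Lo_f^n1-n\log\lambda_f|\le V_n .
\end{equation}
So all eigenprobabilities have the same eigenvalue $\lambda_f$. They form the set $\GE(f)$.

\begin{definition}
Let $K_n\varphi=(\Lo_f^n\varphi/\Lo_f^n1)\circ\sigma^n$. We denote by $\Co(f)$ the cone of all $\mu\in\Mp$ such that $\mu(K_n\varphi)=\mu(\varphi)$ for all $n\ge1$ and $\varphi\in C(\Omega)$. The probabilities in $\Co(f)$ are the DLR-Gibbs measures, and they form the set $\GD(f)$.
\end{definition}

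The set $\GD(f)$ is a metrizable Choquet simplex, and its extreme points are mutually singular, see \cite[Theorems 7.7 and 7.26]{Georgii}.

From now on \emph{simplex} means nonempty compact metrizable Choquet simplex. For a simplex $\Delta$, let $A(\Delta)$ be the space of continuous affine real functions with the supremum norm. The positive functionals on $A(\Delta)$ are the nonnegative multiples of the points of $\Delta$. They form the cone $\widehat\Delta$, which carries the weak$^*$ topology, and we write $\pair{\theta}{a}$ for the duality. An \emph{order automorphism} is a linear bijection $U$ of $A(\Delta)$ such that $U$ and $U^{-1}$ are positive. Those with $U1=1$ are the maps $a\mapsto a\circ\tau$, where $\tau$ is an affine homeomorphism of $\Delta$.

We will use two known results. The first follows from the representation of $\Delta$ as an inverse limit of finite-dimensional simplices under affine surjections \cite[Theorem 5.2 and its corollary]{LL}: take barycentric coordinates and preimages of the vertices. For the second, see \cite{LMMS}.

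\begin{theorem}[Lazar-Lindenstrauss]\label{thm-LL}
Given a finite set $F\subset A(\Delta)$ and $\eps>0$, there are $\theta_1,\ldots,\theta_d\in\Delta$ and nonnegative $\pi_1,\ldots,\pi_d\in A(\Delta)$ with $\sum_v\pi_v=1$ such that $\|\sum_va(\theta_v)\pi_v-a\|<\eps$ for all $a\in F$.
\end{theorem}

\begin{theorem}[Ruelle-Perron-Frobenius]\label{thm-RPF}
If $f$ is H\"older continuous, then $\Lo_fh=\lambda_fh$ for some strictly positive $h\in C(\Omega)$.
\end{theorem}

\section{DLR-Gibbs Measures and Eigenprobabilities}

We first describe how $\Lo_f^*$ acts on $\Co(f)$. For finite alphabets the next lemma is essentially known, see \cite[Section 2]{Walters} and \cite[Section 3]{JOP}.

\begin{lemma}\label{lem-cone}
Let $f\in C(\Omega)$.
\begin{enumerate}
\item[a)] $\Co(f)=\bigcap_{n\ge1}(\Lo_f^*)^n\Mp$.
\item[b)] $\Lo_f^*$ is a homeomorphism of $\Co(f)$, with inverse $\mu\mapsto(\Lo_f1)^{-1}\sigma_*\mu$.
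\item[c)] $\limsup_n\max K_n\varphi\le\max\{\mu(\varphi):\mu\in\GD(f)\}$ for every $\varphi\in C(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the identity $\Lo_f^n(\varphi\cdot\psi\circ\sigma^n)=\psi\,\Lo_f^n\varphi$. It gives $\Lo_f^nK_n=\Lo_f^n$, so each measure in $(\Lo_f^*)^n\Mp$ is $K_n$-invariant. Conversely, a $K_n$-invariant $\mu$ is the image of $(\Lo_f^n1)^{-1}\sigma^n_*\mu$ under $(\Lo_f^*)^n$. This proves a). The same identity gives $\sigma_*\Lo_f^*\mu=(\Lo_f1)\mu$. Hence $\Lo_f^*$ is injective, and b) follows from a).

The probability $\varphi\mapsto K_n\varphi(x)$ is a multiple of $(\Lo_f^*)^n\delta_{\sigma^nx}$, so it is $K_m$-invariant for $m\le n$. Any limit of such probabilities with $n\to\infty$, and with $x$ depending on $n$, thus lies in $\GD(f)$. Now c) follows by compactness.
\end{proof}

\begin{theorem}\label{thm-criterion}
For $f\in C(\Omega)$ the following are equivalent.
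\begin{enumerate}
\item[a)] $\GD(f)=\GE(f)$.
\item[b)] $\Lo_f^{n+1}\varphi/\Lo_f^n\varphi\to\lambda_f$ uniformly, for each strictly positive $\varphi\in C(\Omega)$.
\item[c)] There is $C<\infty$ such that $\limsup_n\|\Lo_f^{n+1}\varphi/\Lo_f^n\varphi\|_\infty\le C$ for each strictly positive $\varphi\in C(\Omega)$.
\item[d)] No extreme point $\mu$ of $\GD(f)$ is singular with respect to $\Lo_f^*\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume a). By Lemma \ref{lem-cone} c), $K_n(\Lo_f\varphi-\lambda_f\varphi)\to0$ uniformly. Dividing by $K_n\varphi\ge\min\varphi$ we obtain b), which implies c). Under c) we have $K_n\Lo_f\varphi\le(C+o(1))K_n\varphi$. Integration gives $\Lo_f^*\mu\le C\mu$ for all $\mu\in\GD(f)$, and d) follows.

Finally assume d), and let $\mu$ be extreme. By Lemma \ref{lem-cone} b), $\Lo_f^*\mu$ is a multiple of an extreme point. This point is not singular with respect to $\mu$, so it equals $\mu$. Thus $\mu\in\GE(f)$, and the Krein-Milman theorem gives a).
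\end{proof}

\begin{remark}\label{rem-gap}
The proof of \cite[Lemma 4.7]{CLS} considers the limits $\mu_y(\varphi)=\lim_nK_n\varphi(y)$ and shows that $\mu_y$ is proportional to $\Lo_f^*\mu_{\sigma y}$. If $\mu$ is extreme, then $\mu_y=\mu$ for $\mu$-almost all $y$. The last step of that proof also needs $\mu_{\sigma y}=\mu$. This amounts to condition d), which is not automatic.
\end{remark}

Bowen's condition bounds the cost of changing the whole tail of a configuration. For \eqref{identity} it is enough to bound the cost of inserting one letter. This is a half-line analogue of a classical argument for translation invariance on $\mathbb Z$, see \cite[Section 9.1]{Georgii}.

\begin{corollary}\label{cor-insertion}
If $S_nf(abx)-S_nf(ax)\le D$ for some constant $D$ and all $n\ge1$, $a\in M^n$, $b\in M$ and $x\in\Omega$, then $\GD(f)=\GE(f)$.
\end{corollary}

\begin{proof}
For $\varphi>0$ we have $\Lo_f^n\varphi(bx)\le\exp(D+\var_n\log\varphi)\,\Lo_f^n\varphi(x)$. So condition c) holds with $C=\exp(D+\|f\|_\infty)$.
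\end{proof}

\section{The Optimal Modulus of Continuity}

We begin with Berbee's uniqueness theorem \cite{Berbee}, for which we give a renewal proof that is valid for compact alphabets.

\begin{lemma}\label{lem-berbee}
If $\sum_ne^{-V_n}=\infty$, then $\GD(f)$ is a singleton.
\end{lemma}

\begin{proof}
Let $f_k(x)=\min\{f(y):y_i=x_i\text{ for }i\le k\}$, $g_1=e^{f_1}$ and $g_k=e^{f_k}-e^{f_{k-1}}$ for $k\ge2$. Then $g_k\ge0$ depends on the first $k$ coordinates, and $\sum_kg_k=e^f$. Given $x$, take independent integers $\ell_1,\ell_2,\ldots$ with $P_x(\ell_i=k)=(g_ke^{-f})(\sigma^{i-1}x)$. Call $m\ge1$ a \emph{cut} if $i+\ell_i-1\le m$ for all $i\le m$.

The $\ell_i$ are stochastically dominated by independent variables with $P(\ell_i'\le k)=e^{-\var_kf}$. The cuts of $(\ell_i')$ form a renewal process that visits $m$ with probability $e^{-V_m}$, and is therefore recurrent. So $(\ell_i)$ has a cut $P_x$-almost surely. The probability that its first cut is $m$ has the form $e^{-S_mf(x)}\rho_m(x_1,\ldots,x_m)$, where $\rho_1=g_1>0$. Hence $\sum_me^{-S_mf}\rho_m=1$.

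For $\mu\in\Co(f)$ put $\mu_m=(\Lo_f^*)^{-m}\mu$, so that $\mu=e^{S_mf}(p^m\otimes\mu_m)$. We obtain
\begin{equation}\label{renewal}
\mu=\sum_{m\ge1}(\rho_mp^m)\otimes\mu_m .
\end{equation}
Let $q_m=\int\rho_m\,dp^m$ and $z_\mu(n)=\mu_n(\Omega)$. Applied to $\mu_n$, \eqref{renewal} gives $z_\mu(n)=\sum_mq_mz_\mu(n+m)$.

Let $s$ be the maximum, or the minimum, of the continuous function $z_\mu(1)$ on $\GD(f)$, and let $\mu$ attain it. The sequence $z_\mu(n+1)-sz_\mu(n)$ has constant sign, solves the same equation and vanishes at $n=0$. As $q_1>0$, it vanishes for all $n\ge0$. Thus $\sum_mq_ms^m=1$. This equation has only one positive root, so the maximum equals the minimum. Therefore $z_\mu(n)=s^n$ for every $\mu\in\GD(f)$. Iterating \eqref{renewal}, we see that each such $\mu$ is the law of a concatenation of independent words with common law $\sum_ms^m\rho_mp^m$.
\end{proof}

\begin{lemma}\label{lem-hofbauer}
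Let $(r_n)$ be nonincreasing with limit $0$, put $R_n=r_1+\cdots+r_n$, and suppose that $\sum_ne^{-R_n}<\infty$. Then there are $f\in C(\Omega)$ with $\var_nf\le r_n$ for all $n\ge2$, and two nonzero mutually singular measures in $\Co(f)$ that are exchanged by $\Lo_f^*$.
\end{lemma}

\begin{proof}
Take disjoint closed sets $M_0,M_1\subset M$ of positive measure, with indices read modulo $2$. Let $p_s$ be the normalized restriction of $p$ to $M_s$, and let $c\in C(M)$ equal $-\log p(M_s)$ on $M_s$. By enlarging $r_1$ we can assume that
\[
\gamma=2e^{\|c\|_\infty}\sum_{l\ge1}e^{-R_l}<1 .
\]
For each $n$ choose continuous $\xi_n^0,\xi_n^1:M\to[0,1]$ with disjoint supports and $\xi_n^s=1$ on $M_s$. Put $\zeta_n=(\xi_n^0+\xi_n^1)1_{M\setminus(M_0\cup M_1)}$. When the supports shrink to $M_0$ and $M_1$, the function $\zeta_n$ tends to zero pointwise. So we can choose these functions one after the other in such a way that $W=\exp(\sum_nr_n\zeta_n)$ satisfies $\int W^2dp\le2$. Define
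\[
\phi_n(a,b)=1-\xi_n^0(a)\xi_n^1(b)-\xi_n^1(a)\xi_n^0(b),\qquad
f(x)=c(x_1)-\sup_{n\ge1}r_n\phi_n(x_n,x_{n+1}).
\]
Since $0\le\phi_n\le1$, the potential $f$ is continuous and $\var_nf\le r_n$. Call a pair $(a,b)$ \emph{good} if it lies in $(M_0\times M_1)\cup(M_1\times M_0)$, and \emph{bad} otherwise. We have $\phi_n=0$ on good pairs and $\phi_n(a,b)\ge1-\zeta_n(a)-\zeta_n(b)$ on bad pairs.

Let $\nu_s=p_{s+1}\otimes p_{s+2}\otimes\cdots$. Then $\Lo_f^*\nu_s\ge\nu_{s-1}$, so the measures $(\Lo_f^*)^n\nu_{s+n}$ increase with $n$. To bound their mass, let $x$ have its bad pairs $(x_t,x_{t+1})$ exactly at $t_1<\cdots<t_k\le n$. Put $t_0=0$ and $l_j=t_j-t_{j-1}$. For $t_{j-1}<i\le t_j$, estimate the supremum in $f(\sigma^{i-1}x)$ from below by the term of the pair at $t_j$. As $W\ge1$ and $W(x_{n+1})=1$, this gives
\[
e^{S_nf(x)}\le\prod_{j=1}^ke^{-R_{l_j}}\prod_{i=1}^ne^{c(x_i)}W(x_i)^2 .
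\]
Integrate the last product over all such $x_1,\ldots,x_n$, keeping $\sigma^nx$ fixed. A block $(t_{j-1},t_j]$ of length one contributes at most $2e^{\|c\|_\infty}$. A longer block alternates between $M_0$ and $M_1$ and contributes at most $2$. The letters after $t_k$ continue the alternation of $\sigma^nx$ and contribute $1$. So the mass is at most $\sum_{k\ge0}\gamma^k$.

The limits $\mu_s=\lim_n(\Lo_f^*)^n\nu_{s+n}$ are thus finite, and $\Lo_f^*\mu_s=\mu_{s-1}$. They lie in $\Co(f)$ by Lemma \ref{lem-cone} a). They are mutually singular, because $\mu_s$-almost every $x$ has $x_i\in M_{s+i}$ for all large $i$.
\end{proof}

The two lemmas together prove the following result.

\begin{theorem}\label{thm-modulus}
Let $(r_n)$ be nonincreasing with limit $0$. The identity $\GD(f)=\GE(f)$ holds for every $f\in C(\Omega)$ with $\var_nf\le r_n$ for all large $n$ if and only if $\sum_ne^{-r_1-\cdots-r_n}=\infty$. For $r_n=c/n$, it holds if and only if $c\le1$.
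\end{theorem}

\section{Realization Theorem for Continuous Potentials}

\begin{definition}
Let $U$ be an order automorphism of $A(\Delta)$. A potential $f$ realizes $(\Delta,U)$ if there is an affine homeomorphism of $\Delta$ onto $\GD(f)$ whose homogeneous extension $\widehat\Delta\to\Co(f)$ conjugates $U^*$ to $\Lo_f^*$. When $Ua=a\circ\tau$, we also say that $f$ realizes $(\Delta,\tau)$.
\end{definition}

In the next lemma and proposition we write $A=A(\Delta)$ and assume that $\frac1n\log U^n1\to0$ uniformly. Put $t_j=\|U^j1\|=\|U^j\|$. If $U^n1\ge c>0$, then $U^{-n}1\le1/c$. So $t_j$ grows subexponentially as $j\to\pm\infty$. For positive numbers, functions or functionals, $u\asymp_\eps u'$ means $e^{-\eps}u'\le u\le e^\eps u'$.

The lemma provides an encoder $B$, which plants in the configuration a word that describes a point of $\Delta$, and a decoder $\Theta$, which reads that word. The position of the word is spread out, so that both maps are almost equivariant.

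\begin{lemma}\label{lem-coding}
Let $\mathbb P$ be a $\sigma$-invariant probability of full support, $F\subset A$ a finite set and $\eps>0$. There are continuous maps $\Theta:\Omega\to\widehat\Delta\setminus\{0\}$ and $B:\Omega\to A$, with values in finite-dimensional subspaces and with each $B(x)$ strictly positive, such that
\begin{enumerate}
\item[a)] $\Theta(x)\asymp_\eps U^*\Theta(\sigma x)$ and $UB(x)\asymp_\eps B(\sigma x)$ for all $x\in\Omega$;
\item[b)] the operator $\Pi a=\int\pair{\Theta}{a}B\,d\mathbb P$ satisfies $\|\Pi a-a\|<\eps$ for all $a\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can assume that $\|a\|\le1$ on $F$. Put $\eta=\eps/6$, $C=\sum_{j\in\mathbb Z}e^{-\eta|j|}t_j$ and $\kappa_j=e^{-2\eta|j|}$. Let $(\kappa_j')_{j\in\mathbb Z}$ be the probability vector proportional to $e^{-3\eta|j|}$. Choose $N_0$ with
\begin{equation}\label{c1}
\sum_{|j|>N_0}\kappa_j'\,(1+2Ct_{-j}/\kappa_j)<\eps/4 .
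\end{equation}
Theorem \ref{thm-LL}, applied to the functions $U^ja$, gives $\theta_v$ and $\pi_v$, $1\le v\le d$, with
\begin{equation}\label{c2}
\Big\|\sum_v\pair{\theta_v}{U^ja}\,U^{-j}\pi_v-a\Big\|<\eps/4\qquad(a\in F,\ |j|\le N_0).
\end{equation}
Choose $\delta\in(0,1)$ and $N_1>N_0$ such that $\rho=\delta C+\sum_{|i|>N_1-N_0}\kappa_i(1+t_i)$ satisfies
\begin{equation}\label{c3}
\rho\,(1+t_j)\,t_{-j}/\kappa_j<\eps/4\qquad(|j|\le N_0).
\end{equation}
Put $\delta'=\eps\delta/(8C^2)$.

Take $d$ periodic points whose least periods are distinct and larger than $N_1$. They have disjoint neighborhoods $O_v$ with $O_v\cap\sigma^{-i}O_{v'}=\emptyset$ for all $v,v'$ and $1\le i\le N_1$. Let $\chi_v:\Omega\to[0,1]$ be continuous, zero outside $O_v$ and equal to $1$ on a nonempty open set. Let $w_v\ge0$ be continuous and zero where $\chi_v\ne1$, with $\mathbb P(w_v)=1$. The elements
\[
\theta_*=\frac1d\sum_v\sum_{j\in\mathbb Z}e^{-\eta|j|}(U^*)^j\theta_v,\qquad b_*=\sum_{j\in\mathbb Z}e^{-\eta|j|}U^j1
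\]
have norm at most $C$, and $U^*\theta_*\asymp_\eta\theta_*$, $Ub_*\asymp_\eta b_*$. For a large $N\ge N_0$, and with sums over $|j|\le N$ and $v\le d$, define
\begin{align*}
D(x)&=\delta+\sum_{j,v}\kappa_j\,\chi_v(\sigma^{N+j}x),\\
\Xi(x)&=\delta\theta_*+\sum_{j,v}\kappa_j\,\chi_v(\sigma^{N+j}x)\,(U^*)^j\theta_v,\qquad\Theta(x)=\Xi(x)/D(x),\\
B(x)&=\delta'b_*+\sum_{j,v}\kappa_j'\,w_v(\sigma^{N+j}x)\,U^{-j}\pi_v .
\end{align*}

To prove a), compare $\Xi(x)$ with $U^*\Xi(\sigma x)$ after shifting $j$ by one. Corresponding terms agree up to a factor $e^{\pm2\eta}$. The only unmatched terms have $j=-N$ or $j=N+1$. Since $(U^*)^j\theta_v\le de^{\eta|j|}\theta_*$, they are at most $O(e^{-\eta N})\theta_*$. So $\Xi(x)\asymp_{3\eta}U^*\Xi(\sigma x)$ for all $x$ when $N$ is large. In the same way $D(x)\asymp_{3\eta}D(\sigma x)$. Using $U^{-j}\pi_v\le e^{\eta|j|}b_*$, we also get $UB(x)\asymp_{4\eta}B(\sigma x)$. This proves a).

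For b), let $a\in F$. For each $j$ at most one $\chi_v(\sigma^{N+j}x)$ is nonzero, so $|\pair{\Xi}{a}|\le2C$. We have
\[
\Pi a=\delta'\,\mathbb P(\pair{\Theta}{a})\,b_*+\sum_{j,v}\kappa_j'\,m_{j,v}\,U^{-j}\pi_v,\qquad
m_{j,v}=\int\pair{\Theta}{a}\;w_v\circ\sigma^{N+j}\,d\mathbb P .
\]
The first term has norm at most $2C^2\delta'/\delta=\eps/4$. The number $m_{j,v}$ is an average of $\pair{\Theta(x)}{a}$ over points with $\chi_v(\sigma^{N+j}x)=1$. At such a point $D(x)\ge\kappa_j$, so $|m_{j,v}|\le2C/\kappa_j$.

If moreover $|j|\le N_0$, all other nonzero terms in the sums for $D(x)$ and $\Xi(x)$ have an index $i$ with $|i|>N_1-N_0$. Thus $|D(x)-\kappa_j|\le\rho$ and $|\pair{\Xi(x)}{a}-\kappa_j\pair{\theta_v}{U^ja}|\le\rho$, and therefore
\[
|m_{j,v}-\pair{\theta_v}{U^ja}|\le\rho(1+t_j)/\kappa_j .
\]
Finally, write $a=\sum_j\kappa_j'a$, and note that $\|\sum_vc_vU^{-j}\pi_v\|\le t_{-j}\max_v|c_v|$ for real $c_v$. By \eqref{c2} and \eqref{c3}, the indices $|j|\le N_0$ contribute less than $\eps/2$ to $\|\Pi a-a\|$. By \eqref{c1}, the others contribute less than $\eps/4$.
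\end{proof}

We now place infinitely many of these pairs along the half-line, each decoder feeding the previous encoder.

\begin{proposition}\label{prop-intertwine}
Let $f_0$ be a H\"older potential with $\lambda_{f_0}=1$. Let $0<\eps<1/2$, and let $b\in A$ satisfy $b\ge1$ and $Ub\asymp_\eps b$. There are $f\in C(\Omega)$ with $\|f-f_0\|_\infty\le3\eps$ and a positive operator $\Phi:C(\Omega)\to A$ with dense range such that
\[
\|\Phi1-b\|\le\eps,\qquad\Phi\Lo_f=U\Phi,\qquad\Phi^*\widehat\Delta=\Co(f).
\]
\end{proposition}

\begin{proof}
Write $\Lo_0=\Lo_{f_0}$. By Lemma \ref{lem-berbee}, $\GD(f_0)$ consists of one eigenprobability $\nu$. Take $h$ from Theorem \ref{thm-RPF} with $\nu(h)=1$. For the kernels of $f_0$ we have $K_n\varphi/K_nh=(\Lo_0^n\varphi/h)\circ\sigma^n$, so Lemma \ref{lem-cone} c) gives
\begin{equation}\label{mixing}
\Lo_0^n\varphi\to\nu(\varphi)h\quad\text{uniformly, for every }\varphi\in C(\Omega).
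\end{equation}
This extends to functions with values in a finite-dimensional space. The probability $\mathbb P=h\nu$ is $\sigma$-invariant and has full support.

\smallskip\noindent\emph{Step 1: the induction.}
Fix dense sequences $(\varphi_k)$ in $C(\Omega)$ and $(a_k)$ in $A$, and put $\eps_k=2^{-k}\eps$. We construct $H_k:\Omega\to A$ and $\psi_k\in C(\Omega)$, and we set $\Phi_k\varphi=\int\varphi H_k\,d\nu$. Start with $H_0=B_0\equiv b$ and $n_0=0$.

For $k\ge1$ let $E_k=\{1,\varphi_1,\ldots,\varphi_k,\psi_1,\ldots,\psi_{k-1}\}$. Apply Lemma \ref{lem-coding} to $F=\Phi_{k-1}(E_k)\cup\{a_k\}$ and $\eps_k$, obtaining $\Theta$, $B$ and $\Pi$. For an integer $n=n_k>n_{k-1}$ to be chosen, put
\[
\Theta_k=\Theta\circ\sigma^n,\quad B_k=B\circ\sigma^n,\quad H_k=\pair{\Theta_k}{H_{k-1}}B_k,\quad
\psi_k=\frac{\pair{\Theta_k}{a_k}}{\pair{\Theta_k}{H_{k-1}}} .
\]
Since $\Lo_0^*\nu=\nu$, it follows from \eqref{mixing} that, as $n\to\infty$,
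\begin{align*}
\Phi_k\varphi&=\int\pair{\Theta}{\Lo_0^n(\varphi H_{k-1})}B\,d\nu\longrightarrow\Pi\Phi_{k-1}\varphi\qquad(\varphi\in E_k),\\
\Phi_k\psi_k&=\int\pair{\Theta}{a_k}B\,\Lo_0^n1\,d\nu\longrightarrow\Pi a_k .
\end{align*}
So we can fix $n=n_k$ such that, for all $\varphi\in E_k$,
\begin{gather}
\|\Phi_k\varphi-\Phi_{k-1}\varphi\|<\eps_k,\qquad\|\Phi_k\psi_k-a_k\|<\eps_k,\label{i1}\\
\left\|\frac{\pair{\Theta}{\Lo_0^n(\varphi H_{k-1})}}{\pair{\Theta}{\Lo_0^nH_{k-1}}}-\frac{\pair{\Theta}{\Phi_{k-1}\varphi}}{\pair{\Theta}{\Phi_{k-1}1}}\right\|_\infty<\eps_k .\label{i2}
\end{gather}
The operators $\Phi_k$ are positive and $\|\Phi_k1-b\|\le\eps$. In particular they are uniformly bounded and $\Phi_k1\ge1/2$. By \eqref{i1} they converge strongly to a positive operator $\Phi$, and $\|\Phi\psi_k-a_k\|\le2\eps_k$. Hence $\Phi$ has dense range.

\smallskip\noindent\emph{Step 2: the potential.}
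Let $u_k=\log\pair{\Theta_k}{B_{k-1}}$, so that $H_k=e^{u_1+\cdots+u_k}B_k$. By Lemma \ref{lem-coding} a) and the assumption on $b$,
\[
\pair{\Theta_k(x)}{B_{k-1}(x)}\asymp_{\eps_k}\pair{\Theta_k(\sigma x)}{UB_{k-1}(x)}\asymp_{\eps_{k-1}}\pair{\Theta_k(\sigma x)}{B_{k-1}(\sigma x)} .
\]
Thus $|u_k-u_k\circ\sigma|\le3\eps_k$, and
\begin{equation}\label{potential}
f=f_0+\sum_{k\ge1}(u_k-u_k\circ\sigma)
\end{equation}
is continuous, with $\|f-f_0\|_\infty\le3\eps$. The terms after the $k$-th add up to at most $3\eps_k$ in absolute value, and $B_k\circ\sigma\asymp_{\eps_k}UB_k$. So $e^{f-f_0}H_k\circ\sigma\asymp_{4\eps_k}UH_k$. For $\varphi\ge0$ we obtain
\[
\Phi_k\Lo_f\varphi=\int\varphi\,e^{f-f_0}\,H_k\circ\sigma\,d\nu\;\asymp_{4\eps_k}\;U\Phi_k\varphi .
\]
In the limit $\Phi\Lo_f=U\Phi$. Since $U^*$ maps $\widehat\Delta$ onto itself, Lemma \ref{lem-cone} a) gives $\Phi^*\widehat\Delta\subset\Co(f)$.

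\smallskip\noindent\emph{Step 3: there are no other DLR-Gibbs measures.}
Let $n=n_k$. For $i>k$ the function $u_i$ depends only on $\sigma^nx$. By \eqref{potential}, $e^{S_nf}$ is therefore the product of $e^{S_nf_0}\pair{\Theta_k}{H_{k-1}}$ and a positive function of $\sigma^nx$. So the kernel $K_n\varphi(x)$ of $f$ is exactly the first quotient in \eqref{i2}, evaluated at $\sigma^nx$. For $\mu\in\GD(f)$ and $\varphi\in E_k$ we conclude that
\[
|\mu(\varphi)-\pair{\theta^{(k)}}{\Phi_{k-1}\varphi}|\le\eps_k,\qquad\text{where }\theta^{(k)}=\int\frac{\Theta_k}{\pair{\Theta_k}{\Phi_{k-1}1}}\,d\mu\in\widehat\Delta .
\]
As $\pair{\theta^{(k)}}{1}\le2$, these functionals have a weak$^*$ cluster point $\theta\in\widehat\Delta$, and $\mu=\Phi^*\theta$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm-main}
Let $M$ be any compact metric space with at least two points, and let $p$ have full support. Let $\Delta$ be a simplex and $U$ an order automorphism of $A(\Delta)$. Then $(\Delta,U)$ is realized by some $f\in C(\Omega)$ if and only if $\frac1n\log U^n1$ converges uniformly on $\Delta$ to a constant.

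If $U1=1$, then the potentials $f$ that realize $(\Delta,\lambda_fU)$ are dense in $C(\Omega)$.
\end{theorem}

\begin{proof}
If $f$ realizes $(\Delta,U)$, then $U^n1$ corresponds to $\mu\mapsto\mu(\Lo_f^n1)$, and the condition follows from \eqref{pressure}.

For the converse we can assume that the limit is $0$, since adding a constant to $f$ multiplies $\Lo_f$ by a scalar. Fix $f_0$ and $\eps$ as in Proposition \ref{prop-intertwine}. Apply it with $b=1$ if $U1=1$, and with $b=\sum_{j\in\mathbb Z}e^{-\eps|j|}U^j1$ otherwise. As $\Phi$ has dense range, $\Phi^*$ is a continuous bijection of $\widehat\Delta$ onto $\Co(f)$. It remains to correct the total masses.

We have $\Phi K_n=\Phi$, because $\Phi^*\widehat\Delta\subset\Co(f)$. Also $\GD(f)=\{\Phi^*\theta/\Phi1(\theta):\theta\in\Delta\}$. By Lemma \ref{lem-cone} c), for large $n$ the values of $K_n\varphi$ lie in any given neighborhood of the interval
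\[
[\min(\Phi\varphi/\Phi1),\ \max(\Phi\varphi/\Phi1)].
\]
Hence each $a$ in the range of $\Phi$ has a preimage of norm at most $3\|a\|$. Every element of $A$ is the sum of an absolutely convergent series in this dense range, so $\Phi$ is onto. Choose $\varphi$ with $\Phi\varphi=1$ and put $\psi=K_n\varphi$ for a large $n$. Then $\psi>0$ and $\Phi\psi=1$.

The potential $\tilde f=f+\log\psi-\log\psi\circ\sigma$ satisfies $\Lo_{\tilde f}^*(\psi\mu)=\psi\Lo_f^*\mu$. By Lemma \ref{lem-cone} a), $\Co(\tilde f)=\psi\,\Co(f)$. So $\theta\mapsto\psi\,\Phi^*\theta$ is an affine homeomorphism of $\Delta$ onto $\GD(\tilde f)$, and $\tilde f$ realizes $(\Delta,U)$.

If $U1=1$, then $\|\Phi1-1\|\le\eps$, and we can arrange that $|\log\psi|\le2\eps$. In this case $\lambda_{\tilde f}=1$ and $\|\tilde f-f_0\|_\infty\le7\eps$. The density follows by adding constants, since H\"older potentials are dense in $C(\Omega)$.
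\end{proof}

\section{Normalized Potentials and Topological Entropy}

A potential is \emph{normalized} if $\Lo_f1=1$. In this case $\Lo_f^*$ is an affine homeomorphism of $\GD(f)$, with inverse $\sigma_*$. For finite alphabets, $\GD(f)$ is then the set of $g$-chains and $\GE(f)$ is the set of $g$-measures of $g(x)=p(\{x_1\})e^{f(x)}$.

\begin{proposition}\label{prop-zero}
If $f$ is normalized, then $\Lo_f^*$ has zero topological entropy on $\GD(f)$.
\end{proposition}

\begin{proof}
Fix $\mu_0\in\GD(f)$. By \eqref{distortion}, each $\mu\in\GD(f)$ satisfies $\mu\le e^{V_n}\mu_0$ on events that depend on the first $n$ coordinates. Let $\varphi\in C(\Omega)$ depend on the first $r$ coordinates, with $|\varphi|\le1$, and put $Y_j(\mu)=\mu(\varphi\circ\sigma^j)$. For independent standard Gaussian variables $\gamma_j$ and $t>0$, two applications of Jensen's inequality give
\[
t\,\mathbb E\sup_\mu\sum_{j<N}\gamma_jY_j(\mu)\le V_{N+r}+\mathbb E\log\mu_0\big(e^{t\sum_{j<N}\gamma_j\varphi\circ\sigma^j}\big)\le V_{N+r}+t^2N/2 .
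\]
Since $t$ is arbitrary, the expected supremum $w_N$ on the left is $o(N)$. By Sudakov's inequality \cite[Section 7.4]{Vershynin}, the vectors $(Y_j(\mu))_{j<N}$ can be covered by at most $\exp(Cw_N^2/R^2)$ Euclidean balls of radius $R$, where $C$ is an absolute constant. For $R=\delta\sqrt N$ this number is $e^{o(N)}$.

Let $\mathfrak m$ be a $\sigma_*$-invariant probability on $\GD(f)$, and let $\mathfrak m(Y_0=c)=0$. Let $\hat Y(\mu)$ be the center of the first ball that contains $(Y_j(\mu))_{j<N}$. We have $|Y_j-\hat Y_j|>\sqrt\delta$ for at most $\delta N$ indices. So the mean proportion of indices with $1_{\{Y_j>c\}}\ne1_{\{\hat Y_j>c\}}$ is at most $q=\delta+\mathfrak m(|Y_0-c|\le\sqrt\delta)$. For small $\delta$, the Shannon entropy of $(1_{\{Y_j>c\}})_{j<N}$ is therefore at most
\[
o(N)+N\big(-q\log q-(1-q)\log(1-q)\big).
\]
Letting $N\to\infty$ and then $\delta\to0$, we see that the partition defined by $\{Y_0>c\}$ has zero entropy. As $\varphi$ and $c$ vary, these sets generate the Borel sigma-algebra of $\GD(f)$. So $\mathfrak m$ has zero entropy, and the variational principle finishes the proof.
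\end{proof}

For the converse we can no longer plant a word, because normalization rules out the series \eqref{potential}. Instead, each level transmits a description of a long orbit segment through a small bias. Zero entropy makes the transmission much shorter than the segment it describes.

\begin{proposition}\label{prop-g}
Let $M=\{-1,0,1\}$ and let $p$ be uniform. If $\tau$ is an affine homeomorphism of a simplex $\Delta$ with zero topological entropy, then $(\Delta,\tau)$ is realized by a normalized $f\in C(\Omega)$.
\end{proposition}

\begin{proof}
We take $f(ax)=\log(1+a\,b(x))$, for a continuous $b$ with $|b|\le1/2$ to be constructed. Write points of $\Omega$ as $(y_0,y_{-1},\ldots)$ and put $X_t=(y_t,y_{t-1},\ldots)$ for $t\le0$. The DLR equations say that
\begin{equation}\label{chain}
\mu(y_t=a\mid X_{t-1})=\tfrac13\big(1+a\,b(X_{t-1})\big)\qquad(t\le0).
\end{equation}
Whatever $b$ is, $\omega_t=|y_t|$ is then independent of $X_{t-1}$ and vanishes with probability $1/3$. Given the whole sequence $\omega$ and $X_{t-1}$, the sign $y_t$ at a time with $\omega_t=1$ has mean $b(X_{t-1})$. We call such a time a \emph{$k$-slot}, or a slot of level $k\ge0$, if it is preceded by exactly $k$ zeros.

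\smallskip\noindent\emph{Step 1: the parameters.}
Let $(a_k)$ be dense in $\{a\in A(\Delta):0\le a\le1\}$. Start with $F_1=\{a_1\}$, $\eps_1=1/2$ and $W_1=2$. Suppose that $F_k,\eps_k,W_k$ are given. For an integer $m>k$, call $T$ a \emph{$k$-marker} if $\omega_{T-m}=1$ and $\omega_{T-m+1}=\cdots=\omega_T=0$. Let $\rho=2\cdot3^{-m-1}$ be the probability of this event, and put $N=\lceil2/(\eps_k\rho)\rceil$. We let $m\to\infty$.

There are $\theta_1,\ldots,\theta_d$ and $\pi_1,\ldots,\pi_d$ as in Theorem \ref{thm-LL}, with $\log d=o(N)$, such that
\begin{equation}\label{span}
\Big\|\sum_va(\tau^j\theta_v)\pi_v-a\circ\tau^j\Big\|\le\eps_k\qquad(a\in F_k,\ 0\le j\le N).
\end{equation}
Indeed, since the entropy is zero, a set of $e^{o(N)}$ points approximates every point of $\Delta$ within $\eps_k/2$ on all these functions $a\circ\tau^j$. Apply Theorem \ref{thm-LL} with $\eps_k/2$, move its points into this set, and add the functions $\pi_v$ attached to the same point.

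Next we use Shannon's coding theorem for a binary symmetric channel of positive capacity \cite[Theorem 7.7.1]{Cover}. It gives $\ell=O(1+\log d)=o(N)$, product probabilities $Q_1,\ldots,Q_d$ on $\{\pm1\}^\ell$ whose factors have means $\pm2^{-k}$, and a map $D:\{\pm1\}^\ell\to\{1,\ldots,d\}$ with $Q_v(D=v)\ge1-\eps_k$ for all $v$.

Let $G_k$ be the event that the last $k$-marker $T\le0$ satisfies $T\ge-N$, and that there are at least $\ell$ $k$-slots $t$ with $T<t<-W_k$. Markers at two different times are incompatible or independent. By Chebyshev's inequality, $[-N,0]$ has no marker with probability at most $1/(N\rho)\le\eps_k/2$. Put $n'=\sqrt{\ell N}$. With probability tending to one, $[-W_k-n',0]$ contains no marker and $[-W_k-n',-W_k)$ contains at least $\ell$ $k$-slots. So we can fix $m$ such that $G_k$ has probability at least $1-\eps_k$.

We attach the index $k$ to all these objects and put
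\begin{gather*}
W_{k+1}=W_k+N_k+m_k+2,\qquad\eps_{k+1}=\eps_k/(2d_k),\\
F_{k+1}=F_k\cup\{a_{k+1}\}\cup\{\pi_v^k\circ\tau^{-j}:v\le d_k,\ 0\le j\le N_k\}.
\end{gather*}

\smallskip\noindent\emph{Step 2: the potential.}
Let $T$ be the last $k$-marker with $T\le t$. If $T\ge t-N_k$ and $(T,t]$ contains at least $\ell_k$ $k$-slots, let $z$ be the word of signs in the first $\ell_k$ of them, and put
\[
\Theta_t^k=\tau^{t-T}\theta^k_{D_k(z)} .
\]
Otherwise let $\Theta_t^k$ be a default point of $\Delta$. This depends on finitely many coordinates of $X_t$.

Suppose that $X_{t-1}$ begins with exactly $k\ge1$ zeros, that the last $k$-marker $T<t$ satisfies $T\ge t-N_k$, and that $(T,t)$ contains $i<\ell_k$ $k$-slots. Define $b(X_{t-1})$ as the conditional mean of coordinate $i+1$ under
\begin{equation}\label{mixture}
\sum_v\pi_v^k(\Theta_T^{k+1})\,Q_v^k,
\end{equation}
given that the first $i$ coordinates are the signs in these slots. In all other cases put $b=0$. On the clopen set of sequences that begin with exactly $k$ zeros, $b$ is locally constant and $|b|\le2^{-k}$. Hence $b$ is continuous.

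Let $\mu\in\GD(f)$, and let $\mathscr H_k$ be generated by $\omega$ and the signs at the slots of level at least $k$. Given $\omega$ and $X_s$, the probability of the signs in $(s,0]$ is the product of $\frac12(1+y_tb(X_{t-1}))$ over the slots. The factors of level $k$ involve only signs of levels $k$ and $k+1$, and their product sums to one over the signs of level $k$. Sum over the levels $0,\ldots,k-1$ in this order, and take for $s$ a $k$-marker. We obtain:

\begin{itemize}
\item[($*$)] Given $\mathscr H_{k+1}$, the signs of level $k$ after any $k$-marker have the law given by the product of the factors of level $k$, which does not depend on $\mu$. In particular, on $G_k$ the word read after the last marker $T$ has the conditional law \eqref{mixture}.
\end{itemize}
Likewise, given $\mathscr H_1$, the signs of level $0$ are independent and fair.

\smallskip\noindent\emph{Step 3: the map to $\Delta$.}
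Put $Z_k=\tau^{W_k+1}\Theta^k_{-W_k-1}$, and let $\vartheta_k(\mu)\in\Delta$ be the barycenter of its law. The map $\vartheta_k$ is affine and continuous on all probabilities on $\Omega$. The variable $Z_k$ is independent of $(\omega_t)_{t\ge-W_k}$. On $G_k$ we have
\begin{equation}\label{orbit}
Z_k=\tau^{-T}\theta^k_{D_k(z)},\qquad\Theta_t^k=\tau^tZ_k\quad(-W_k\le t\le0).
\end{equation}
For $\theta\in\Delta$ define a probability on $\Delta$ by
\[
P_k(\theta)=\mathbb E\Big[\sum_v\pi_v^k(\tau^T\theta)\,\delta_{\tau^{-T}\theta_v^k}\ \Big|\ G_k\Big],
\]
where the expectation is over $\omega$. Let $\|\cdot\|_{TV}$ denote the supremum over events. We claim that
\begin{equation}\label{TV}
\|\mathrm{Law}_\mu(Z_k)-P_k(\vartheta_{k+1}(\mu))\|_{TV}\le3\eps_k .
\end{equation}
The complement of $G_k$ costs $\eps_k$. On $G_k$, by ($*$), the conditional law of $D_k(z)$ is within $\eps_k$ of $(\pi_v^k(\Theta_T^{k+1}))_v$. By \eqref{orbit} at level $k+1$, replacing $\Theta_T^{k+1}$ with $\tau^TZ_{k+1}$ costs $\eps_{k+1}$. Now $G_k$, and $T$ on $G_k$, are determined by $(\omega_t)_{t\ge-W_{k+1}}$, which is independent of $Z_{k+1}$. Since $\pi_v^k\circ\tau^T$ is affine, we may replace $Z_{k+1}$ with its barycenter. This proves \eqref{TV}.

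By \eqref{span} and \eqref{TV}, $|a(\vartheta_k)-a(\vartheta_{k+1})|\le4\eps_k$ for $a\in F_k$. So $\vartheta_k$ converges to a continuous affine map $\vartheta:\GD(f)\to\Delta$, and
\begin{equation}\label{limit}
|a(\vartheta_k(\mu))-a(\vartheta(\mu))|\le8\eps_k\qquad(a\in F_k).
\end{equation}
By \eqref{orbit}, $\vartheta(\mu)$ is also the limit of the barycenters of $\Theta_0^k$, and $\Theta_0^k=\tau\Theta_{-1}^k$ on $G_k$. Hence $\vartheta(\mu)=\tau\vartheta(\sigma_*\mu)$, that is, $\vartheta\circ\Lo_f^*=\tau\circ\vartheta$.

\smallskip\noindent\emph{Step 4: $\vartheta$ is injective.}
By \eqref{limit} at level $k+1$ and the choice of $F_{k+1}$, we have $\|P_k(\vartheta_{k+1}(\mu))-P_k(\vartheta(\mu))\|_{TV}\le8d_k\eps_{k+1}=4\eps_k$. Suppose that $\vartheta(\mu)=\vartheta(\mu')$. By \eqref{TV}, the two laws of $Z_k$ are within $14\eps_k$ of each other. By independence and \eqref{orbit}, the two laws of
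\[
J_k=(\omega_t,\Theta_t^k)_{-W_k\le t\le0}
\]
are within $16\eps_k$. Outside an event determined by $J_k$, of probability at most $(k+1)3^{-k}$, all slots in $[-k,0]$ have level less than $k$. In that case ($*$), applied at each level below $k$, shows that the conditional law of $(y_t)_{-k\le t\le0}$ given $\mathscr H_k$ is a function of $J_k$, the same for $\mu$ and $\mu'$. Here we use that integrating out level $j$ extends the relevant window by at most $N_j+m_j$. So the two laws of $(y_t)_{-k\le t\le0}$ are within $16\eps_k+(k+1)3^{-k}$. Letting $k\to\infty$ gives $\mu=\mu'$.

\smallskip\noindent\emph{Step 5: $\vartheta$ is surjective.}
Fix $\theta\in\Delta$ and $n\ge1$. Modify the rule for $b$ by using fair signs at the levels above $n$, and $\tau^T\theta$ in place of $\Theta_T^{n+1}$ at level $n$. A process with this rule exists: sample $\omega$ and independent uniform variables, one for each time, and use them to generate the levels $n,n-1,\ldots,0$, where the rule for level $k\geq1$ restarts at each $k$-marker. Its law $\mu^n$ satisfies \eqref{chain} up to an error of at most $2^{1-n}$. As $b$ is continuous, any weak cluster point $\mu$ of $(\mu^n)$ lies in $\GD(f)$.

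The proof of \eqref{TV} applies to $\mu^n$ for $k\le n$, with $\theta$ in place of $\vartheta_{n+1}$. Therefore $|a(\vartheta_k(\mu^n))-a(\theta)|\le8\eps_k$ for $a\in F_k$ and $n\ge k$. Passing to $\mu$ and letting $k\to\infty$, we get $\vartheta(\mu)=\theta$.
\end{proof}

Propositions \ref{prop-zero} and \ref{prop-g} give the classification for normalized potentials.

\begin{theorem}\label{thm-normalized}
For an affine homeomorphism $\tau$ of a simplex $\Delta$ the following are equivalent.
\begin{enumerate}
\item[a)] $(\Delta,\tau)$ is realized by a normalized continuous potential on some compact metric alphabet.
\item[b)] $(\Delta,\tau)$ is realized by a normalized continuous potential on three letters.
\item[c)] $\tau$ has zero topological entropy.
\end{enumerate}
\end{theorem}

The letter $0$ supplies a clock that the signs cannot influence. We have not proved b) for two letters.

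\section{Applications}

\subsubsection*{Prescribed Dynamics on the Extreme DLR-Gibbs Measures}

Let $S$ be a homeomorphism of a compact metric space $X$, let $\Delta$ be the simplex of probabilities on $X$, and let $\tau=S_*$. By Theorem \ref{thm-main}, for a dense set of potentials the map $\lambda_f^{-1}\Lo_f^*$ acts on the extreme points of $\GD(f)$ as a copy of $(X,S)$, and $\GE(f)$ corresponds to the $S$-invariant probabilities. An irrational rotation gives a unique eigenprobability and a circle of extreme DLR-Gibbs measures, none of which is an eigenprobability.

These phases are invisible to the variational problem. By \eqref{potential}, the potentials we construct have the same integral as a H\"older potential against every invariant measure. The failure of \eqref{identity} is dense but not generic. Indeed, for fixed $\varphi$ and $\delta>0$, the set of $f$ for which some $K_n\varphi$ has oscillation less than $\delta$ is open and contains the H\"older potentials. So $\GD(f)$ is a singleton for a residual set of $f$.

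Glasner and Weiss \cite{GW} proved that $S_*$ has zero topological entropy whenever $S$ does. By Theorem \ref{thm-normalized}, the pair $(\Delta,S_*)$ is therefore realized by a positive continuous $g$-function on three letters if and only if $S$ has zero topological entropy. Every uniquely ergodic $S$ of zero entropy on more than one point then gives a unique $g$-measure together with several $g$-chains, which is the phenomenon found in \cite{BCJO}.

\subsubsection*{Pair Interactions and the Dyson Potential}

Let $f(x)=\phi(x_1)+\sum_{k\ge1}J_k\,\psi(x_1,x_{1+k})$, with $\phi,\psi$ continuous and $\sum_k|J_k|<\infty$. For $a\in M^n$ and $b\in M$,
\[
S_nf(abx)-S_nf(ax)=\sum_{m=0}^{n-1}\Big(J_{m+1}\psi(a_{n-m},b)+\sum_{l\ge1}(J_{m+l+1}-J_{m+l})\psi(a_{n-m},x_l)\Big).
\]
This is at most $\|\psi\|_\infty\sum_k(|J_k|+k|J_{k+1}-J_k|)$. By Corollary \ref{cor-insertion}, \eqref{identity} holds whenever this sum is finite, and in particular for monotone $(J_k)$. So the use of \eqref{identity} is justified for the Dyson potential
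\[
f(x)=\beta\sum_{k\ge1}k^{-\alpha}x_1x_{1+k},\qquad M=\{-1,1\},
\]
for all $\alpha>1$ and all $\beta$, with or without an external field.

Some condition on the couplings is needed. Let $p$ be uniform, $1<\alpha\le2$ and $\beta$ large. By \cite[Theorem 1]{JOP}, some $\mu\in\GD(f)$ is not invariant under the spin flip $Rx=-x$. Let $\tilde f$ be the potential with couplings $(-1)^k\beta k^{-\alpha}$, and put $(Gx)_i=(-1)^ix_i$. From $aG(x)=RG(ax)$ and $\tilde f\circ RG=f$ we get $\Lo_{\tilde f}^*G_*=G_*R_*\Lo_f^*$. Since $\mu$ and $R_*\mu$ lie in $\GE(f)$, the operator $\lambda_f^{-1}\Lo_{\tilde f}^*$ exchanges the distinct probabilities $G_*\mu$ and $G_*R_*\mu$. By Lemma \ref{lem-cone} a), both belong to $\GD(\tilde f)\setminus\GE(\tilde f)$.

\begin{thebibliography}{99}
\small

\bibitem{BCLMS} A. T. Baraviera, L. Cioletti, A. O. Lopes, J. Mohr and R. R. Souza, On the general one-dimensional XY model: positive and zero temperature, selection and non-selection, \emph{Rev. Math. Phys.} 23 (2011), 1063--1113.

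\bibitem{Berbee} H. Berbee, Uniqueness of Gibbs measures and absorption probabilities, \emph{Ann. Probab.} 17 (1989), 1416--1431.

\bibitem{BCJO} N. Berger, D. Conache, A. Johansson and A. \"Oberg, Doeblin measures: uniqueness and mixing properties, arXiv:2303.13891.

\bibitem{BK} M. Bramson and S. Kalikow, Nonuniqueness in $g$-functions, \emph{Israel J. Math.} 84 (1993), 153--160.

\bibitem{CT} J. Christensen and K. Thomsen, KMS states on the crossed product $C^*$-algebra of a homeomorphism, arXiv:1912.06069.

\bibitem{CV} J. Christensen and S. Vaes, KMS spectra for group actions on compact spaces, arXiv:2104.13890.

\bibitem{CL} L. Cioletti and A. O. Lopes, Phase transitions in one-dimensional translation invariant systems: a Ruelle operator approach, \emph{J. Stat. Phys.} 159 (2015), 1424--1455.

\bibitem{CLS} L. Cioletti, A. O. Lopes and M. Stadlbauer, Ruelle operator for continuous potentials and DLR-Gibbs measures, arXiv:1608.03881.

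\bibitem{Cover} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{Elliott} G. A. Elliott, On the classification of $C^*$-algebras of real rank zero, \emph{J. Reine Angew. Math.} 443 (1993), 179--219.

\bibitem{EFMV} A. C. D. van Enter, R. Fern\'andez, M. Makhmudov and E. Verbitskiy, On an extension of a theorem by Ruelle to long-range potentials, arXiv:2404.07326.

\bibitem{Georgii} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed., De Gruyter, 2011.

\bibitem{GW} E. Glasner and B. Weiss, Quasi-factors of zero-entropy systems, \emph{J. Amer. Math. Soc.} 8 (1995), 665--686.

\bibitem{Hofbauer} F. Hofbauer, Examples for the nonuniqueness of the equilibrium state, \emph{Trans. Amer. Math. Soc.} 228 (1977), 223--241.

\bibitem{JOP} A. Johansson, A. \"Oberg and M. Pollicott, Phase transitions in long-range Ising models and an optimal condition for factors of $g$-measures, arXiv:1611.04547.

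\bibitem{LL} A. J. Lazar and J. Lindenstrauss, Banach spaces whose duals are $L_1$ spaces and their representing matrices, \emph{Acta Math.} 126 (1971), 165--193.

\bibitem{LMMS} A. O. Lopes, J. K. Mengue, J. Mohr and R. R. Souza, Entropy and variational principle for one-dimensional lattice systems with a general a priori probability: positive and zero temperature, \emph{Ergodic Theory Dynam. Systems} 35 (2015), 1925--1961.

\bibitem{Ruelle} D. Ruelle, Statistical mechanics of a one-dimensional lattice gas, \emph{Comm. Math. Phys.} 9 (1968), 267--278.

\bibitem{Vershynin} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{Walters} P. Walters, Convergence of the Ruelle operator for a function satisfying Bowen's condition, \emph{Trans. Amer. Math. Soc.} 353 (2001), 327--347.

\end{thebibliography}

\end{document}
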